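\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}

\begin{document}

\title{H\"older slits and the real Loewner flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinneberg proved that if the complement of a slit in the upper half-plane is a H\"older domain, then the Loewner driving function of the slit has modulus of continuity $C\sqrt{h\log(1/h)}$. We give a short proof that works directly with the Loewner equation and uses no hyperbolic geometry, Whitney decompositions, or capacity estimates. A real solution of the equation is a barrier for the driving function, and the H\"older condition bounds the Dirichlet energy of this barrier. The theorem then follows from the Cauchy--Schwarz inequality, with explicit constants.
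\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A simple curve that grows from the real line into the upper half-plane $\Hy$ is encoded, through the Loewner equation, by a continuous real function $\lambda$, its driving term. When $\lambda$ is $\sqrt{\kappa}$ times a Brownian motion and $0<\kappa<4$, the curve is $\SLE_\kappa$ and its complement is a H\"older domain. Kinneberg \cite{Kin15} found a deterministic statement in the reverse direction: every slit with a H\"older complement has a driving term whose modulus of continuity is at most of Brownian order. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Background}

Let $\gamma\colon[0,T]\to\overline{\Hy}$ be continuous and injective, with $\gamma(0)\in\R$ and $\gamma(0,T]\subset\Hy$. Put $K_t=\gamma(0,t]$ and $\Omega_t=\Hy\setminus K_t$. Let $g_t\colon\Omega_t\to\Hy$ be the conformal map with $g_t(z)-z\to0$ at infinity, and let $f_t=g_t^{-1}$. We assume that $\gamma$ is parameterized by half-plane capacity, meaning that $g_t(z)=z+2t/z+O(|z|^{-2})$. The family $K_t$ is then called a \emph{Loewner chain generated by a simple curve}. Its driving term is $\lambda_t=g_t(\gamma(t))$, and
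\begin{equation} \label{LE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda_t}, \qquad g_0(z)=z.
\end{equation}

Marshall and Rohde \cite{MR05} showed that quasi-slits have $\Lip(1/2)$ driving terms, and that a small $\Lip(1/2)$ norm produces a quasi-slit. Lind \cite{Lin05} proved that any norm less than $4$ suffices, and Rohde, Tran, and Zinsmeister \cite{RTZ18} later derived this from derivative estimates for \eqref{LE}. Brownian motion lies outside $\Lip(1/2)$. The geometric condition suited to it, which Rohde and Schramm \cite[Theorem 5.2]{RS05} established for $\SLE_\kappa$ with $\kappa\neq4$, is the following.

\begin{definition}
Let $0<\beta\le1$ and $C_0>0$. The domain $\Omega_T$ is a \emph{$(\beta,C_0)$-H\"older domain} if
\begin{equation} \label{Holder}
|f_T(z)-f_T(z')|\le C_0\max\{|z-z'|^\beta,|z-z'|\}, \qquad z,z'\in\Hy.
\end{equation}
\end{definition}

The normalization at infinity forces $C_0\ge1$. Throughout the paper we write
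\begin{equation} \label{constants}
B=\frac5\beta\,C_0^{1/2}(1+4T)^{1/4}, \qquad
E(h)=\Big(\frac2\beta-1\Big)\log\frac1h+\frac4\beta\log B.
\end{equation}

\begin{theorem} \label{slit}
Suppose that the Loewner chain $K_t$, $0\le t\le T$, is generated by a simple curve and that $\Omega_T$ is a $(\beta,C_0)$-H\"older domain. If $0\le s<t\le T$ and $h=t-s\le1$, then
\begin{equation} \label{explicit}
|\lambda_t-\lambda_s|\le2\sqrt h+\sqrt{hE(h)}.
\end{equation}
In particular, $|\lambda_t-\lambda_s|\le C\sqrt{h\log(1/h)}$ for $h\le1/2$, where $C$ depends only on $\beta$, $C_0$, and $T$.
\end{theorem}

The last sentence is Kinneberg's theorem \cite[Theorem 1.7]{Kin15}. The order $\sqrt{h\log(1/h)}$ cannot be lowered, by the Rohde--Schramm theorem and L\'evy's modulus of continuity for Brownian motion.

The proof in \cite{Kin15}, which is the only earlier one that we know, translates \eqref{Holder} into growth of the hyperbolic metric and adapts a theorem of Smith and Stegenga on the lengths of geodesics. With these tools it passes the H\"older property first to $\Omega_t$ and then to $g_s(\Omega_t)$. It finishes by counting Whitney squares along the slit $g_s(K_t\setminus K_s)$ and comparing their area with half-plane capacity.

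We keep one idea from that proof, namely that applying $g_s$ costs at most half of the H\"older exponent \cite[Lemma 3.2]{Kin15}. In the case that we need, this follows by multiplying two inequalities read off from \eqref{LE}. The rest of the argument is replaced by one observation: a real solution of \eqref{LE} can move quickly only by shrinking its distance to a neighboring solution. The differential identities involved are standard \cite{Law05,RS05,RTZ18}. Real solutions, and the equation for the gap between two of them, are central to Lind's work \cite{Lin05}; see also \cite{ZZ18}. Dirichlet energy has been used in the opposite direction by Friz and Shekhar \cite{FS17}, who bound $f_t'$ by the energy of $\lambda$. In our setting $\lambda$ may have infinite energy, and we estimate the energy of a barrier instead.

Section \ref{prelim} recalls the basic facts about slits, and Section \ref{secslit} contains the proof of Theorem \ref{slit}. Section \ref{secfiner}, which is not needed for the theorem, records a further consequence of the same estimate.

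\section{Preliminaries} \label{prelim}

We quote two classical facts, which hold for every slit.
\begin{enumerate}
\item[(a)] The function $\lambda$ is continuous, and for each $z\in\Omega_T$ the path $t\mapsto g_t(z)$ solves \eqref{LE} on $[0,T]$.
\item[(b)] For $0<t\le T$, we have $f_t(w)\to\gamma(t)$ as $w\to\lambda_t$ in $\Hy$.
\end{enumerate}
See \cite[Section 4.1]{Law05}, together with Carath\'eodory's continuity theorem \cite[Theorem 2.1]{Pom92} for (b).

Define the \emph{transition maps}
$$F_u=g_u\circ f_T\colon\Hy\to\Hy, \qquad 0\le u\le T.$$
They are univalent, with $F_0=f_T$ and $F_T=\id$. By (a), the path $u\mapsto F_u(z)$ is the solution of
\begin{equation} \label{ODE}
\dot w_u=\frac{2}{w_u-\lambda_u}
\end{equation}
that ends at $w_T=z$.

We also need real solutions of \eqref{ODE}. It is well known that the driving term of a slit never catches one of them (see \cite{Lin05} and \cite[Section 2.1]{ZZ18}). We include a proof for completeness.

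\begin{lemma} \label{real}
Let $0\le s<T$ and $x>\lambda_s$. The solution $x_u$ of \eqref{ODE} with $x_s=x$ exists, and satisfies $x_u>\lambda_u$, on all of $[s,T]$. Moreover, $F_s(z)\to x$ as $z\to x_T$ in $\Hy$.
\end{lemma}

\begin{proof}
While it exists, $x_u$ is increasing, and it is bounded because its speed is small far from $\lambda$. So the first claim can fail only if $x_u\to\lambda_\tau$ as $u\uparrow\tau$, for some $\tau\in(s,T]$. Suppose that this happens. An arc has empty interior, so there are points $z_n\in\Omega_T$ with $g_s(z_n)\to x$. By continuous dependence on initial values, $g_v(z_n)\to x_v$ for each $v\in[s,\tau)$.

Given $\e>0$, choose $v\in[s,\tau)$ with $\tau-v<\e^2$, with $|x_v-\lambda_\tau|<\e$, and with $|\lambda_u-\lambda_\tau|<\e$ on $[v,\tau]$. For large $n$, the point $g_v(z_n)$ lies in the disk $\{|w-\lambda_\tau|<2\e\}$. Outside this disk, solutions have speed at most $2/\e$ during $[v,\tau]$. Hence $|g_\tau(z_n)-\lambda_\tau|\le4\e$ for large $n$. Thus $g_\tau(z_n)\to\lambda_\tau$, and (b) gives $z_n\to\gamma(\tau)$. But $\gamma(\tau)\in\Omega_s$, so $x=g_s(\gamma(\tau))\in\Hy$, a contradiction.

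The second claim is continuous dependence for \eqref{ODE}, solved backward from time $T$ near the solution $x_u$.
\end{proof}

\section{H\"older slits and their driving terms} \label{secslit}

From now on we assume the hypotheses of Theorem \ref{slit}. The proof has three steps.
\begin{enumerate}
\item[(i)] Each $F_s$ is H\"older continuous with exponent $\beta/2$, so the gap between two real solutions cannot become too small.
\item[(ii)] The logarithmic decrease of this gap bounds the energy of the outer solution.
\item[(iii)] The driving term stays behind the outer solution.
\end{enumerate}

\begin{lemma} \label{transition}
Let $0\le s\le T$, and let $a<b$ be real numbers with $b-a\le1$. Then
$$|F_s(b+i\e)-F_s(a+i\e)|\le B(b-a)^{\beta/2}, \qquad 0<\e<b-a.$$
\end{lemma}

\begin{proof}
Fix $z\in\Hy$ with $y=\Im z\le1$. Put $Z_u=F_u(z)-\lambda_u$ and $Y_u=\Im Z_u$, so that $Y_T=y$. Taking the imaginary part of \eqref{ODE}, and differentiating \eqref{ODE} in $z$, we get
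$$\partial_u\log Y_u=-\frac{2}{|Z_u|^2}, \qquad \partial_u\log|F_u'(z)|=-\Re\frac{2}{Z_u^2}.$$
Hence $\big|\partial_u\log|F_u'(z)|\big|\le-\partial_u\log Y_u$. Integrating over $[0,s]$ and over $[s,T]$ gives, respectively,
$$|F_s'(z)|\le|f_T'(z)|\,\frac{Y_0}{Y_s} \qquad\text{and}\qquad |F_s'(z)|\le\frac{Y_s}{y}.$$
The unknown height $Y_s$ cancels in the product:
$$|F_s'(z)|^2\le|f_T'(z)|\,\frac{Y_0}{y}.$$
Since $\partial_uY_u^2=-4Y_u^2/|Z_u|^2\ge-4$, we have $Y_0^2\le1+4T$. Cauchy's estimate on the disk of radius $y$ about $z$, together with \eqref{Holder}, gives $|f_T'(z)|\le C_0y^{\beta-1}$. Therefore
$$|F_s'(z)|\le Ay^{\beta/2-1}, \qquad A=C_0^{1/2}(1+4T)^{1/4}.$$

We finish with the classical argument of Hardy and Littlewood. Let $\ell=b-a$, and integrate $F_s'$ from $a+i\e$ up to $a+i\ell$, across to $b+i\ell$, and down to $b+i\e$. The result has modulus at most
$$2A\int_0^\ell y^{\beta/2-1}\,dy+A\ell^{\beta/2}=A\Big(\frac4\beta+1\Big)\ell^{\beta/2}\le B\ell^{\beta/2}. \qedhere$$
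\end{proof}

The next lemma is the heart of the matter.

\begin{lemma} \label{energy}
Let $0\le s<T$ and $0<h\le1$. The solution $b_u$ of \eqref{ODE} with $b_s=\lambda_s+2\sqrt h$ satisfies
$$\int_s^T\dot b_u^{\,2}\,du\le E(h).$$
\end{lemma}

\begin{proof}
Let $a_u$ be the solution with $a_s=\lambda_s+\sqrt h$. By Lemma \ref{real} and uniqueness of solutions, $\lambda_u<a_u<b_u$ on $[s,T]$. The gap $\ell_u=b_u-a_u$ starts at $\ell_s=\sqrt h$ and obeys
$$-\partial_u\log\ell_u=\frac{2}{(a_u-\lambda_u)(b_u-\lambda_u)}\ge\frac{2}{(b_u-\lambda_u)^2}=\frac12\,\dot b_u^{\,2}.$$
Thus $\ell_T\le\sqrt h\le1$ and
$$\int_s^T\dot b_u^{\,2}\,du\le2\log\frac{\sqrt h}{\ell_T}.$$
Now apply Lemma \ref{transition} to the points $a_T<b_T$ and let $\e\to0$. By Lemma \ref{real}, we obtain
$$\sqrt h=b_s-a_s\le B\ell_T^{\beta/2}.$$
Hence $\ell_T\ge(\sqrt h/B)^{2/\beta}$, and so
$$2\log\frac{\sqrt h}{\ell_T}\le\log h+\frac4\beta\log\frac{B}{\sqrt h}=E(h). \qedhere$$
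\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{slit}}]
Let $h=t-s\le1$, and take $b_u$ from Lemma \ref{energy}. Since $\lambda_t<b_t$, the Cauchy--Schwarz inequality gives
$$\lambda_t-\lambda_s<b_t-\lambda_s=2\sqrt h+\int_s^t\dot b_u\,du\le2\sqrt h+\sqrt{hE(h)}.$$
The reflection $z\mapsto-\bar z$ preserves the hypotheses and replaces $\lambda$ by $-\lambda$, so the same bound holds for $\lambda_s-\lambda_t$. This proves \eqref{explicit}. If $h\le1/2$, then $\log(1/h)\ge\log2$, and the last assertion follows with
$$C=\frac{2}{\sqrt{\log2}}+\Big(\frac2\beta-1+\frac{4\log B}{\beta\log2}\Big)^{1/2}. \qedhere$$
\end{proof}

\section{Finer properties of the driving term} \label{secfiner}

At the end of \cite{Kin15}, Kinneberg asks what else the H\"older property forces on $\lambda$. Lemma \ref{energy} gives one answer, because it controls the barrier on all of $[s,T]$. For $0<v\le T-s$, let
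$$\omega_s(v)=\max_{s\le u\le s+v}|\lambda_u-\lambda_s|.$$

\begin{corollary} \label{average}
Under the hypotheses of Theorem \ref{slit}, if $0\le s<T$ and $0<h\le\min\{1,T-s\}$, then
$$\int_h^{T-s}\Big(\frac{\omega_s(v)}{\sqrt v}\Big)^2\,\frac{dv}{v}\le16\,(1+E(h)).$$
Consequently, $\liminf_{v\to0}\omega_s(v)/\sqrt v\le4\sqrt{2/\beta-1}$ for every $s\in[0,T)$.
\end{corollary}

\begin{proof}
Let $\omega^\pm(v)$ be the maximum of $\pm(\lambda_u-\lambda_s)$ over $s\le u\le s+v$. The barrier of Lemma \ref{energy} is increasing, so
$$0\le\omega^+(v)\le2\sqrt h+\int_s^{s+v}\dot b_u\,du.$$
Hardy's inequality \cite[Theorem 327]{HLP52} states that $\int_0^L\big(v^{-1}\int_0^v\phi\big)^2\,dv\le4\int_0^L\phi^2$ for $\phi\ge0$. It yields
$$\int_h^{T-s}\frac{\omega^+(v)^2}{v^2}\,dv\le8h\int_h^\infty\frac{dv}{v^2}+8\int_s^T\dot b_u^{\,2}\,du\le8+8E(h).$$
By reflection the same holds for $\omega^-$, and $\omega_s^2\le(\omega^+)^2+(\omega^-)^2$. For the last assertion, divide by $\log(1/h)$ and let $h\to0$.
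\end{proof}

In other words, starting from any given time, $\lambda$ is $\Lip(1/2)$ on average over scales. This does not follow from the modulus of continuity alone. For small $T$, the function $\sqrt{t\log(1/t)}$ has the modulus in Theorem \ref{slit} but violates Corollary \ref{average} at $s=0$.

We close with a question about the constant in \eqref{explicit}.

\begin{question}
For a given $\beta$, what is the largest possible value of
$$\limsup_{h\to0}\ \max_{0\le s\le T-h}\frac{|\lambda_{s+h}-\lambda_s|}{\sqrt{h\log(1/h)}}$$
among slits whose complements are H\"older domains with exponent $\beta$? Theorem \ref{slit} gives the upper bound $\sqrt{2/\beta-1}$, and we do not know whether it is sharp.
\end{question}

\end{document}
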